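\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\depth}{\operatorname{depth}}

\title{Orthogonal Arrays and Hash Families of Minimum Size\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal array with $m$ columns, $n$ symbols and strength $t$ has at least $n^t$ rows. Reed--Solomon codes attain this bound when $n\ge m$ is a prime power. For $t=2$, Chowla, Erd\H{o}s and Straus showed in 1960 that it is attained for every $n$ exceeding a fixed power of $m$. For $t\ge3$, the general existence theorems for designs give no polynomial threshold.

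We construct arrays with exactly $n^t$ rows for all $t\le m$ and every integer $n\ge m^{Ct^3}$, where $C$ is a universal constant. Thus, for each fixed strength, every large alphabet admits an optimal array with $n^{\Omega(1)}$ columns. The construction is deterministic and takes time polynomial in the size of the array. It yields MDS codes, ideal threshold schemes and $t$-independent hash families of minimum size, with no arithmetic condition on the alphabet.
\end{abstract}

\section{Introduction}

An $[s,m,n,t]$ orthogonal array is an $s\times m$ matrix over $n$ symbols in which any $t$ columns display all $n^t$ tuples equally often. The number $t$ is the \emph{strength}, and the multiplicity $s/n^t$ is the \emph{index}. Rao~\cite{Rao} introduced these arrays and asked for the optimal relation between their parameters; the standard reference is~\cite{HSS}.

No array has fewer than $n^t$ rows, so the most basic form of Rao's problem is to decide when index one is possible. Bush~\cite{Bush} showed that it is possible if $n\ge m$ is a prime power, and that for $n,t\ge2$ it requires $m\le n+t-1$. Products of his arrays handle those $n$ whose maximal prime-power divisors are all at least $m$. They give nothing nontrivial when, for example, $n\equiv2\pmod4$.

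\paragraph{Previous constructions.}
For arbitrary $n$, one line of work approximates the minimum size. Kuperberg, Lovett and Peled~\cite{KLP} proved that arrays with $(cmn/t)^{ct}$ rows exist, for a constant $c$. Harvey and Sahami~\cite{HS}, whose paper is our starting point, gave a deterministic construction with $(cmn/t)^{35t}$ rows. In both bounds the index grows as a power of $n^t$.

A second line of work insists on index one. For $t=2$ such an array amounts to $m-2$ mutually orthogonal Latin squares of order $n$. Chowla, Erd\H{o}s and Straus~\cite{CES} proved that $m$ can be a fixed power of $n$, and the exponent was improved by Wilson~\cite{Wilson} and Beth~\cite{Beth}, among others. For $t\ge3$, Blanchard~\cite{Blanchard} constructed arrays of index one for further orders $n$. Existence for all $n\ge n_0(m,t)$ follows from Keevash's work on designs~\cite{K1,K2}, which treats $m$ as a constant. For comparison, the explicit threshold in his short existence proof for Steiner systems~\cite{K3} exceeds $\exp(m^t)$ when the block size is $m$. We know of no polynomial bound on $n_0(m,t)$ in the literature for any $t\ge3$.

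\paragraph{Our results.}
We extend the theorem of Chowla, Erd\H{o}s and Straus to every strength, with a bound that is uniform in $t$. All constants in $O(\cdot)$ notation are universal.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that an $[n^t,m,n,t]$ orthogonal array exists for all integers $m\ge t\ge1$ and
\[ n\ \ge\ m^{Ct^3}. \]
A deterministic algorithm constructs it in time $\poly(n^tm)$.
\end{theorem}

For fixed $t\ge2$, Bush's inequality shows that this threshold is optimal up to the value of the exponent. For $t=2$ we do not improve the known exponents.

The theorem also has a consequence for all alphabets, large or small. The trivial divisibility condition becomes sufficient beyond a threshold that does not depend on $n$.

\begin{corollary}\label{cor:all}
There is a universal constant $C'$ such that, for all $n\ge2$ and $m\ge t\ge1$, an $[s,m,n,t]$ orthogonal array exists whenever $n^t$ divides $s$ and $s\ge m^{C't^4}$.
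\end{corollary}

Section~\ref{sec:abstract} reduces Theorem~\ref{thm:main} to a collection of ingredient arrays that do not depend on $n$. Section~\ref{sec:exchange} shows how a Reed--Solomon code can be made to cover additional tuples by exchanging a few of its rows. Section~\ref{sec:nested} applies these exchanges along a chain of nested codes to build the ingredients.

\subsection{Hash Functions}

A family of functions $[m]\to[n]$ is \emph{$t$-independent} if the values of a uniformly random member at any $t$ distinct points are independent and uniform. Equivalently, its members are the rows of an orthogonal array. Theorem~\ref{thm:main} therefore gives families whose keys are exactly as long as $t$ hash values. They can be used without writing down the array.

\begin{theorem}\label{thm:hash}
For $n\ge m^{Ct^3}$ there is a $t$-independent family of exactly $n^t$ functions $[m]\to[n]$ with the following implementation. After a setup taking expected time $m^{O(t^4)}+\poly(\log n)$, a function can be sampled in expected time $\poly(t,\log n)$. It can then be evaluated with $O(t)$ arithmetic operations and one table lookup.
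\end{theorem}

\subsection{Applications}

The rows of an $[n^t,m,n,t]$ array form a code of size $n^t$ and distance $m-t+1$, which meets the Singleton bound. Hence every large alphabet supports MDS codes of any fixed dimension $t$ and length $n^{\Omega(1/t^3)}$. It also supports MDS codes of \emph{every} dimension at all lengths up to a constant multiple of $(\log n/\log\log n)^{1/3}$.

Reading one column as a secret and the others as shares gives a perfect $t$-out-of-$(m-1)$ threshold scheme. The secret and each share range over exactly $n$ values, so the scheme is ideal. Reading $mt$ columns as the base-$n$ digits of $m$ coordinates gives a $(0,t,m)$-net in every base $n\ge(mt)^{Ct^3}$.

\section{The abstract construction using monic polynomials}\label{sec:abstract}

A \emph{word} assigns a symbol to each column, and a \emph{partial word} assigns symbols to some of the columns. We regard both as sets of (column, symbol) pairs. A \emph{$d$-pattern} is a partial word on exactly $d$ columns. An array of index one is thus a set of words that contains each $t$-pattern exactly once. The cases $t=1$ and $t=m$ are trivial, so we assume $2\le t<m$.

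Let $A$ be a set of \emph{ordinary} symbols, and let $\mu$ be a multiset of \emph{extra} symbols, disjoint from $A$, with $|\mu|\le t$. A partial word is \emph{admissible} if it uses each extra symbol at most as often as $\mu$ does. A \emph{$\mu$-array over $A$} is a set of admissible words on $m$ columns that contains each admissible $t$-pattern exactly once.

\begin{lemma}\label{lem:abstract}
Suppose that $\mu$-arrays over a set $A$ of size $a$ exist for all $\mu$ with $|\mu|\le t$. If $p$ is prime and $0\le b\le p-m$, then there is an $[n^t,m,n,t]$ orthogonal array with $n=ap+b$.
\end{lemma}

The idea is to represent the $b$ leftover symbols by elements of $\F_p$, and to let each polynomial take care of those that are among its roots. A monic polynomial of degree $t$ has at most $t$ roots, however large $b$ is. Harvey and Sahami~\cite{HS} use the same fact to bound the number of bad entries in a row. For $t=2$ the lemma is a form of Wilson's construction~\cite{Wilson}.

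\begin{proof}
Identify the columns with distinct elements of $\F_p$, and let $B$ be a set of $b$ other elements. The alphabet will be $(A\times\F_p)\sqcup B$. For each monic $f\in\F_p[X]$ of degree $t$, let $\mu_f$ be the multiset of roots of $f$ in $B$. Take a $\mu_f$-array over $A$, and replace each ordinary symbol $\alpha$ in column $c$ by $(\alpha,f(c))$. Our array is the union of these blocks over all $f$.

Consider a $t$-pattern whose entries from $B$ are $z_1,\dots,z_i$, listed with repetition. It occurs in the block of $f$ if and only if $\prod_k(X-z_k)$ divides $f$ and $f$ takes the prescribed values in the other $t-i$ columns. In that case it occurs there once. The quotient $f/\prod_k(X-z_k)$ must be monic of degree $t-i$ with $t-i$ prescribed values, so exactly one $f$ qualifies.
\end{proof}

Most of our work goes into the next theorem, which is proved in Section~\ref{sec:nested}.

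\begin{theorem}\label{thm:ingredients}
There is an integer $a$, with $m\le a\le m^{O(t^3)}$, such that $\mu$-arrays over a set of size $a$ exist for all $\mu$ with $|\mu|\le t$. They can be constructed deterministically in time $m^{O(t^4)}$.
\end{theorem}

\paragraph{The prime.}
By a theorem of Ingham~\cite{Ingham}, the interval $[x-x^{2/3},x]$ contains $(1+o(1))x^{2/3}/\ln x$ primes as $x\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$ from Theorem~\ref{thm:ingredients} and put $x=n/a$. If $C$ is large enough, then $x\ge(4a)^3$ and there is a prime $p\in[x-x^{2/3},x]$. The integer $b=n-ap$ satisfies
\[ 0\ \le\ b\ \le\ ax^{2/3}\ \le\ x-x^{2/3}-m\ \le\ p-m, \]
so Lemma~\ref{lem:abstract} applies. The prime can be found by exhaustive search, and the ingredients take time $m^{O(t^4)}\le n^{O(t)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $u=\lceil m^{Ct^3}\rceil$. If $n\ge u$, repeat an array of index one. Otherwise, take arrays of index one on $nu$ and on $n(u+1)$ symbols and reduce their entries modulo $n$. The resulting indices $u^t$ and $(u+1)^t$ are coprime, so stacking copies gives every index that is at least $(u+1)^{2t}$. This covers every multiple $s\ge(u+1)^{3t}$ of $n^t$.
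\end{proof}

\section{Exchanging rows of a Reed--Solomon code}\label{sec:exchange}

Fix a prime $\ell$ with $m\le\ell\le2m$. In this section and the next, the columns are identified with distinct elements of $\F_\ell$. For an $\F_\ell$-vector space $V$, let $V[X]_{<d}$ be the set of polynomials of degree less than $d$ with coefficients in $V$. A polynomial $f$ also denotes the word $(f(c))_c$. All vector spaces are finite.

In this section, words are defined on a set $I$ of columns, and $d$ is an integer with $1\le d\le t$ and $d<|I|$. Let $\partial y$ be the formal sum of the $d$-patterns contained in the word $y$, and extend $\partial$ additively to multisets of words. If $H$ is a subspace of $V$ and $y_c-y'_c\in H$ for all $c$, then
\begin{equation}\label{eq:shift}
\partial\big(y+H[X]_{<d}\big)\ =\ \partial\big(y'+H[X]_{<d}\big).
\end{equation}
Indeed, by interpolation each side is the sum of all $d$-patterns whose entries lie in the cosets $y_c+H$.

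For an integer combination $L$ of $d$-patterns, let $\|L\|$ be the sum of the absolute values of its coefficients. Call $L$ \emph{balanced} if, for every $(d-1)$-pattern $e$, the sum
\[ \sum_\alpha L\big(e\cup\{(c,\alpha)\}\big) \]
is the same for all columns $c$ outside $e$. Every $\partial y$ is balanced, and integer combinations of balanced sums are balanced.

\begin{lemma}\label{lem:exchange}
Let $y^*\in V^I$, and let $L$ be a balanced sum of $d$-patterns over $V$ with nonnegative coefficients. There are a space $V'$, a set $\cR\subseteq(V\oplus V')[X]_{<d}$ and a multiset $\cP$ of words over $V\oplus V'$ with the following properties.
\begin{enumerate}
\item[(a)] $\partial\cP=L+\partial(y^*+\cR)$.
\item[(b)] For each $u\in\cR$, the $V'$-coordinates of $u$, which are polynomials over $\F_\ell$, have no common root outside $\F_\ell$ in any extension field.
\item[(c)] For each $y\in\cP$, some linear functional vanishing on $V$ maps $y$, entry by entry, to a monic polynomial of degree $d$.
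\item[(d)] $|\cR|$, $|\cP|$ and $\dim V'$ are at most $\|L\|\,m^{O(t^2)}$.
\end{enumerate}
\end{lemma}

Property (a) says that, by giving up a few rows of a Reed--Solomon coset, we can cover their patterns together with $L$. Properties (b) and (c) will keep different exchanges from interfering with each other.

The proof uses two preliminary lemmas, in which the symbols have no algebraic structure. The first is a partite analogue of the theorem of Graver and Jurkat on integral designs~\cite{GJ}; see also~\cite{RS}.

\begin{lemma}\label{lem:signed}
Every balanced $L$ is a sum of at most $\|L\|\,m^{O(t^2)}$ terms $\pm\partial y$.
\end{lemma}

\begin{proof}
Distinguish one symbol $0$. Suppose that every pattern in the support of $L$ has at most $k$ nonzero entries; initially $k=d$. Let $e$ be a $k$-pattern with no zero entry.

All $d$-patterns obtained by padding $e$ with zeros have the same coefficient $\lambda_e$. This is trivial if $k=d$. If $k<d$, apply the balance condition to $e$ padded with $d-k-1$ zeros. Its extensions by a nonzero symbol have coefficient $0$. So moving one padding zero to another column does not change the coefficient.

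For each such $e$, subtract $\lambda_e\,\partial y$ from $L$, where $y$ is $e$ padded with zeros in all remaining columns. The result is balanced, and all its patterns have fewer than $k$ nonzero entries. This round uses at most $\|L\|$ terms and multiplies $\|L\|$ by at most $1+m^d$. After $d+1$ rounds nothing remains.
\end{proof}

The second lemma removes the overlaps among the negative terms. Its proof is the absorber construction of Keevash~\cite{K1,K3}, in the form given by Delcourt, Kelly and Postle~\cite{DKP}. We include it because we need the partite version with a size bound.

\begin{lemma}\label{lem:absorber}
Let $L$ be balanced with nonnegative coefficients. One can adjoin new symbols, each used in only one column, and find multisets $\cQ^+,\cQ^-$ of at most $\|L\|\,m^{O(t^2)}$ words such that
\[ \partial\cQ^+\ =\ L+\partial\cQ^-. \]
Each word of $\cQ^+$ has at most $d$ old entries, each word of $\cQ^-$ has at most $d-1$ old entries, and no two words of $\cQ^-$ share a $d$-pattern.
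\end{lemma}

\begin{proof}
To \emph{expand} a word $y$, take a grid of symbols $\langle c,\lambda\rangle$ for $c\in I$ and $\lambda\in\F_\ell$, where $\langle c,0\rangle=y_c$ and the others are new. For $g\in\F_\ell[X]$, let $y^g$ be the word $(\langle c,g(c)\rangle)_c$. By \eqref{eq:shift},
\begin{equation}\label{eq:expand}
\partial y\ =\ \sum_{g\text{ monic},\ \deg g=d}\partial y^g\ -\ \sum_{g\ne0,\ \deg g<d}\partial y^g .
\end{equation}
Words in the first sum share at most $d$ entries with $y$, and words in the second sum share at most $d-1$. Each pattern of $y$ occurs once in the first sum and never in the second. Every other pattern of the grid occurs once in each sum.

Write $L$ as in Lemma~\ref{lem:signed} and expand all its terms, using disjoint sets of new symbols. Call a pattern \emph{old} if all its entries are old. Each term now contains at most one old pattern. Any other pattern that occurs lies in exactly one positive and one negative term.

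Since $L\ge0$, we can pair each negative term $y'$ containing an old pattern $e$ with its own positive term $y$ containing $e$. These two words come from different expansions, so they agree only on $e$. Expand both of them again. Use fresh symbols, with one identification: the two words through $e$ in the two expansions are made equal to a single word $y''$. The two occurrences of $y''$ have opposite signs, and we cancel them.

The two grids share only the symbols of $y''$. So the terms replacing $y$ and $y'$ do not contain $e$, and they contain each other pattern of $y$ or $y'$ once, with its previous sign. Every pattern involving a fresh symbol occurs once with each sign, or not at all.

After all pairs have been treated, no negative term contains an old pattern, and no pattern lies in two negative terms. Let $\cQ^+$ and $\cQ^-$ be the positive and negative terms. The two rounds multiply the number of terms by at most $(2\ell^d)^2$.
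\end{proof}

It remains to obtain the words of $\cQ^-$ from a Reed--Solomon code. Local modification of an algebraic structure is also the basis of~\cite{K1}, and polynomial-size embeddings of pairs of orthogonal partial Latin squares appear in~\cite{DGY}. Here the cost is small because each word in \eqref{eq:expand} with $g$ monic can be placed within distance $d$ of a codeword. We therefore need \eqref{eq:shift} only for subspaces of dimension at most $d$, whatever the number of columns.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
By translating each column we may assume that $y^*=0$. Apply Lemma~\ref{lem:absorber}. Let $V'$ have a basis consisting of the new symbols, $d+1$ further vectors for each $y\in\cQ^-$, and one more vector $\zeta$.

\medskip\noindent\emph{The exchange.}
Fix $y\in\cQ^-$. Let $F$ be the polynomial of degree $d$ whose coefficients are the $d+1$ vectors belonging to $y$, and let $\xi$ be its leading coefficient. Put $\eta_c=y_c-F(c)$. For each monic $g\in\F_\ell[X]$ of degree $d$, define
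\[
I_g=\{c\in I: g(c)=0\},\qquad
H_g=\operatorname{span}\{\eta_c:c\in I_g\},\qquad
\cR_{y,g}=F-g\xi+H_g[X]_{<d}.
\]
The set $\cR_{y,g}$ consists of at most $\ell^{d^2}$ polynomials of degree less than $d$.

Use \eqref{eq:expand} with $\langle c,0\rangle=y_c$ and $\langle c,\lambda\rangle=F(c)-\lambda\xi$ for $\lambda\ne0$. The word $y^g$ differs from $F-g\xi$ by $\eta_c$ in each column $c\in I_g$, and agrees with it elsewhere. By \eqref{eq:shift},
\[ \partial\cR_{y,g}\ =\ \partial\big(y^g+H_g[X]_{<d}\big), \]
and the coset on the right contains $y^g$. Sum over $g$, apply \eqref{eq:expand}, and then sum over $y$. If $\cR_0$ is the multiset union of all the $\cR_{y,g}$, we obtain
\begin{equation}\label{eq:R0}
\partial\cR_0\ =\ \partial\cQ^-+\partial\cP_0
\end{equation}
for a multiset $\cP_0$ of at most $|\cR_0|$ words. Nothing so far involves $\zeta$.

\medskip\noindent\emph{The members of $\cR_0$ satisfy (b).}
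Write $u\in\cR_{y,g}$ as
\[ u=F-g\xi+\sum_{c\in I_g}h_c\,\eta_c,\qquad h_c\in\F_\ell[X]_{<d}. \]
The coordinates of $u$ along the $d$ lower coefficients of $F$ are
\begin{equation}\label{eq:coords}
X^k-\sum_{c\in I_g}c^k\,h_c(X),\qquad 0\le k<d.
\end{equation}
Suppose that they all vanish at some $\theta\notin\F_\ell$. The vectors $(1,x,\dots,x^{d-1})$ are linearly independent for any $d$ distinct values of $x$. Hence $|I_g|=d$ and every $h_c(\theta)$ is nonzero. As $y$ has at most $d-1$ old entries, some $y_c$ with $c\in I_g$ is a new symbol. The coordinate of $u$ along this symbol is $h_c$, which does not vanish at $\theta$.

\medskip\noindent\emph{The members of $\cR_0$ are distinct.}
For fixed $y$, the vectors $\xi$ and $\eta_c$ $(c\in I)$ are linearly independent. Indeed, in any relation the new symbols force the coefficients of all but $d-1$ of the $\eta_c$ to vanish, and the lower coefficients of $F$ then force the rest to vanish. So $u\in\cR_{y,g}$ determines $g$.

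Now suppose that $u\in\cR_{y,g}\cap\cR_{y',g'}$ with $y\ne y'$. Members of $\cR_{y',g'}$ do not involve the vectors belonging to $y$, so the polynomials \eqref{eq:coords} are identically zero. Therefore $|I_g|=d$, and the $h_c$ are the Lagrange basis polynomials of $I_g$. It follows that $u$ agrees with $y$ on $I_g$. The same holds for $y'$, so
\[ u\ =\ \sum_{c\in I_g}h_c\,y_c\ =\ \sum_{c\in I_{g'}}h'_c\,y'_c, \]
where the $h'_c$ are the Lagrange basis polynomials of $I_{g'}$. Choose $c\in I_g$ with $y_c$ new. This symbol occurs only in column $c$, so $c\in I_{g'}$ and $h_c=h'_c$. Comparing roots gives $I_g=I_{g'}$. Then $y$ and $y'$ share a $d$-pattern, which is a contradiction.

\medskip\noindent\emph{Arranging (c).}
Let $\cZ=\zeta\cdot\F_\ell[X]_{<d}$, and define
\[
\cR=\cR_0+\cZ,\qquad
\cP=\cQ^+\ \cup\ \big(\cQ^-+(\cZ\setminus\{0\})\big)\ \cup\ \big(\cP_0+\zeta X^d+\cZ\big),
\]
where the unions keep multiplicities. Then $\cR$ has no repetitions and satisfies (b), and (d) is clear. Translate \eqref{eq:R0} by each element of $\cZ$, add the results, and use \eqref{eq:shift} to insert $\zeta X^d$. This gives $\partial\cP-\partial\cR=\partial\cQ^+-\partial\cQ^-=L$, which is (a).

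For words in the third part of $\cP$, the $\zeta$-coordinate is a functional as required by (c). Any other word of $\cP$ is, up to multiples of $\zeta$, a word with at most $d$ old entries whose other entries are distinct basis vectors. Take a monic polynomial $G$ of degree $d$ that vanishes on the columns of the old entries. Send the basis vector in column $c$ to $G(c)$, and send $V$ and all other basis vectors to $0$.
\end{proof}

\section{Construction using nested Reed--Solomon codes}\label{sec:nested}

We now prove Theorem~\ref{thm:ingredients}. Fix $\mu$. In this section words use all $m$ columns, and both ``pattern'' and $\partial$ refer to $t$-patterns unless stated otherwise. The \emph{stem} of an admissible partial word is the part consisting of its extra symbols, and its \emph{level} is the size of its stem. There are at most $(mt+1)^t$ stems.

The plan is to write down a template that covers most admissible patterns once and leaves the others uncovered. The uncovered patterns will be translates of a few small balanced sets. We cover each of these sets by exchanges, and then translate the exchanges as well.

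\paragraph{The small arrays.}
Let $U$ be the smallest field of characteristic $\ell$ with at least $(mt+1)^t$ elements. Give the stems distinct tags $\tau_S\in U$. For a stem $S$ of level $j$, let $D_S$ be the set of words that extend $S$ by the values of a polynomial in
\[ \tau_S X^{t-j}+U[X]_{<t-j}. \]
Each pattern with stem $S$ and ordinary symbols in $U$ lies in exactly one word of $D_S$. Two words of $D_S$ agree in fewer than $t$ columns. The same is true of two words with different stems of level $j$, because they share at most $j-1$ extra entries and at most $t-j$ ordinary ones.

Let $E_j$ be the sum of all admissible patterns of level at most $j$ with ordinary symbols in $U$. For $0\le j\le t$, put
\[ L_j\ =\ E_j-\sum_{|S|=j}\partial D_S. \]
By the previous paragraph, $L_j$ has coefficients in $\{0,1\}$ and is supported on patterns of level less than $j$. In particular $L_0=0$. The symbols that extend a given $(t-1)$-pattern to a pattern of $E_j$ do not depend on the column. So $E_j$ is balanced, and hence so is $L_j$. Also $\|L_j\|\le m^t(|U|+t)^t=m^{O(t^2)}$.

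\paragraph{The template.}
Let $K$ be an extension field of $\F_\ell$, and let $\theta_1,\dots,\theta_t\in K\setminus\F_\ell$. These will be chosen below. For a $K$-vector space $W$, define
\[ \pi_i=\prod_{k\le i}(X-\theta_k),\qquad \cC_i=\pi_i\cdot W[X]_{<t-i}. \]
Then $\cC_0\supseteq\cC_1\supseteq\dots\supseteq\cC_t=\{0\}$. The \emph{depth} of $f\in\cC_0$ is the largest $j$ with $f\in\cC_j$.

We take $U\oplus W$ as the set of ordinary symbols. For a partial word $y$, let $y+f$ be obtained by adding $f(c)$ in every column $c$ where $y$ has an ordinary entry. The \emph{template} is
\[ \cT\ =\ \{\,y+f\ :\ f\in\cC_0,\ \ y\in D_S,\ \ |S|=\depth f\,\}. \]
The polynomial $\pi_i$ does not vanish at any column. So each admissible pattern of level $i$ is uniquely of the form $e+f$, where $e$ has its ordinary symbols in $U$ and $f\in\cC_i$. Hence the sum of all admissible patterns equals
\begin{equation}\label{eq:template}
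\sum_{f\in\cC_0}\big(E_{\depth f}+f\big)\ =\ \partial\cT+\sum_{j=1}^t\ \sum_{\depth f=j}(L_j+f),
\end{equation}
where $L+f$ denotes the translate of $L$ by $f$.

A template word of level $i<t$ has a unique expression $y+\pi_ig$ with $y\in D_S$ and $g\in W[X]_{<t-i}$. We call $\pi_ig$ its \emph{polynomial} and $g(\theta_{i+1})$ its \emph{label}. A word of this form belongs to $\cT$ precisely when its label is nonzero. Adding an element of $\cC_j$ with $j>i$ does not change the label.

\paragraph{The exchanges.}

\begin{claim}\label{claim:exchanges}
There is a number $N=m^{O(t^3)}$, independent of $\mu$ and $K$, with the following property. Let $1\le j\le t$, and let $\theta_1,\dots,\theta_{j-1}$ be given. There are a $K$-space $W_j$, a multiset $\cP_j$ and a set $\cR_j$, each consisting of at most $N$ admissible words with ordinary symbols in $U\oplus W_j$, such that
\begin{equation}\label{eq:local}
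\partial\cP_j\ =\ L_j+\partial\cR_j .
\end{equation}
For every choice of $\theta_j$, the members of $\cR_j$ are template words of level less than $j$.
\end{claim}

\begin{proof}
Start with $W=0$ and $\cP_j=\cR_j=\emptyset$. We treat the stems of level less than $j$ one at a time, in order of decreasing level, enlarging $W$ as we go. The remainder
\[ \Lambda=L_j+\partial\cR_j-\partial\cP_j \]
is always balanced and supported on admissible patterns of level less than $j$. We maintain two invariants.
\begin{enumerate}
\item[(i)] $\Lambda$ vanishes on every pattern whose stem has been treated.
\item[(ii)] A pattern $e$ whose stem has not been treated lies in at most one word of $\cP_j$. If it lies in one, then it also lies in a template word that has the same stem as $e$.
\end{enumerate}

Let $S$ be the next stem, let $i=|S|$, and put $d=t-i$. For a $d$-pattern $e$ on the columns outside $S$, set $\Lambda_S(e)=\Lambda(S\cup e)$. Then $\Lambda_S$ is balanced, and by (i) it involves only ordinary symbols. By (ii), its coefficients are at least $-1$, and each pattern with coefficient $-1$ lies in a template word with stem $S$. Add these template words to $\cR_j$, once each. Now $\Lambda_S\ge0$.

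Divide the $W$-component of every symbol in column $c$ by $\pi_i(c)$. Apply Lemma~\ref{lem:exchange} to the rescaled $\Lambda_S$, with $V=U\oplus W$ and $y^*=\tau_SX^d$. Enlarge $W$ to $W\oplus(K\otimes V')$, multiply the $W$-components in column $c$ by $\pi_i(c)$, and attach $S$ to each word. Add the words coming from $\cP$ to $\cP_j$, and those coming from $y^*+\cR$ to $\cR_j$.

By (b), the label of each word just added to $\cR_j$ has a nonzero component in $K\otimes V'$. So these are template words, and they differ from all earlier members of $\cR_j$. By (a), we now have $\Lambda_S=0$. The stem of any pattern in a new word is contained in $S$, so (i) continues to hold.

We check (ii). Let $y$ be a new word of $\cP_j$, and let $e\subseteq y$ be a pattern of level $i'<i$. It has $t-i'>d$ ordinary entries. By (c), some $K$-linear functional $\varphi$ of the component $K\otimes V'$ maps the ordinary entries of $y$ to the values of $\pi_iG$, where $G$ is monic of degree $d$. Since $G$ has at most $d$ roots, some entry of $e$ has a nonzero component in $K\otimes V'$. So $e$ lies in no earlier word of $\cP_j$. Moreover, a $d$-pattern that includes this entry has coefficient at most $1$ on the right side of (a). So $e$ lies in only one new word.

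Finally, write $e=e_0+f$, where $e_0$ has its ordinary symbols in $U$ and $f\in\cC_{i'}$. Suppose that $f\in\cC_{i'+1}$. Then $\pi_iG-\varphi(f)$ is monic of degree $t$, is divisible by $\pi_{i'+1}$, and vanishes at $t-i'$ columns. That makes $t+1$ roots, counted with multiplicity, which is impossible. Hence $f$ has depth exactly $i'$. If $S'$ is the stem of $e$ and $y_0\in D_{S'}$ contains $e_0$, then $y_0+f$ is the template word required by (ii). This step involves only $\theta_1,\dots,\theta_i$, and $i<j$.

When all stems have been treated, (i) gives $\Lambda=0$, and we let $W_j=W$. By (d), treating all stems of one level adds at most $\|\Lambda\|\,m^{O(t^2)}$ words and multiplies $\|\Lambda\|$ by at most $m^{O(t^2)}$. There are at most $t$ levels, which gives the bound $N$.
\end{proof}

\paragraph{The field.}
Let $K$ be the smallest extension of $\F_\ell$ with more than $3t^2N^2+\ell$ elements. For $j=1,\dots,t$ in turn, apply Claim~\ref{claim:exchanges} and then choose $\theta_j\in K\setminus\F_\ell$ so that distinct polynomials of words in $\cR_j$ take distinct values at $\theta_j$. At most $tN^2$ values are excluded by this requirement.

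The following vectors of $W_1\oplus\dots\oplus W_t$ are nonzero:
\begin{enumerate}
\item[(1)] the label of any word in any $\cR_j$;
\item[(2)] the difference between a label from $\cR_j$ and a label from $\cR_{j'}$, for $j\ne j'$;
\item[(3)] $f(\theta_j)-f'(\theta_j)$, for distinct polynomials $f,f'$ of words in the same $\cR_j$.
\end{enumerate}
There are fewer than $|K|$ of them, so some linear map $\psi$ to $K$ is nonzero on all of them. To find it, choose its values on a basis one at a time. Each listed vector forbids one value, at its last nonzero coordinate.

Apply $\psi$ to the $W_j$-component of every symbol. The identities \eqref{eq:local} are preserved, and all ordinary symbols now lie in $A=U\oplus K$. From here on, $\cT$ and the $\cC_i$ are those defined by $W=K$.

\begin{claim}\label{claim:distinct}
The words $\psi(w)+h$, where $1\le j\le t$, $w\in\cR_j$ and $\depth h=j$, belong to $\cT$ and are pairwise distinct.
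\end{claim}

\begin{proof}
The level of $w$ is less than $j$, so the label of $\psi(w)+h$ is the image under $\psi$ of the label of $w$. It is nonzero by (1), and so the word belongs to $\cT$.

Suppose that $\psi(w)+h=\psi(w')+h'$, where $w'\in\cR_{j'}$ and $\depth h'=j'$. Comparing labels and using (2) gives $j=j'$. Write $w=y+f$ and $w'=y'+f'$, where $f,f'$ are their polynomials. Then $y=y'$ and $\psi(f)+h=\psi(f')+h'$. Both $h$ and $h'$ vanish at $\theta_j$, so (3) gives $f=f'$. Hence $w=w'$ and $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ingredients}]
For each $j\ge1$ and each $h$ of depth $j$, delete the words $\psi(\cR_j)+h$ from $\cT$ and insert the words $\psi(\cP_j)+h$. Claim~\ref{claim:distinct} shows that all these deletions can be made. By \eqref{eq:template} and \eqref{eq:local}, the resulting admissible words contain every admissible pattern exactly once. They form a $\mu$-array over $A$.

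The size $a=|U|\,|K|=m^{O(t^3)}$ is at least $m$ and does not depend on $\mu$. The exchanges, the $\theta_j$ and $\psi$ are computed by following the proofs, in time $m^{O(t^3)}$. Listing the array takes time $m^{O(t^4)}$. Up to renaming the extra symbols, there are at most $2^t$ multisets $\mu$ to consider.
\end{proof}

\section{Implementing a $t$-independent hash function}

The array of Theorem~\ref{thm:main} consists of $p^t$ blocks, each a relabelled copy of one of a few fixed tables. A hash function can therefore be stored as a polynomial together with a pointer to a table row.

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
We use the notation of Section~\ref{sec:abstract}.

\emph{Setup.} Construct the $\mu$-arrays of Theorem~\ref{thm:ingredients}, one for each $\mu$ up to renaming, and index their rows by the first $t$ entries. Find $p$ by testing random integers in $[x-x^{2/3},x]$ for primality. By Ingham's theorem, $O(\log n)$ trials suffice in expectation. Take the columns and the set $B$ to be consecutive ranges of residues modulo $p$, and identify $[n]$ with $(A\times\F_p)\sqcup B$.

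\emph{Sampling.} Choose a key uniformly from $[n]^t$ and read it as a pattern on the first $t$ columns. Find its polynomial $f$ by interpolation, as in Lemma~\ref{lem:abstract}. Factor $f$ to obtain $\mu_f$, which takes expected time $\poly(t,\log p)$~\cite{Berlekamp}. Store $f$, its roots in $B$, and a pointer to the row of the $\mu_f$-array that matches the key.

\emph{Evaluation.} On input $c$, read entry $c$ of that row. If it is an extra symbol, return the corresponding root of $f$. If it is an ordinary symbol $\alpha$, return $(\alpha,f(c))$, using Horner's rule.

The keys correspond bijectively to the rows of the array in Lemma~\ref{lem:abstract}. So the family has $n^t$ members and is $t$-independent.
\end{proof}

\section{Open Questions}

\begin{enumerate}
\item Can the exponent $Ct^3$ in Theorem~\ref{thm:main} be replaced by a universal constant? A first test is the case $t=m-2$: does every large alphabet admit an MDS code of distance $3$ and length $n^{\Omega(1)}$?

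\item The tables in Theorem~\ref{thm:hash} do not depend on $n$, but they have size $m^{O(t^4)}$. Can a family of exactly $n^t$ functions be evaluated in time $\poly(t,\log n)$ with no tables?

\item Our results determine the minimum size only when $n$ is large compared with $m$. They do not address the opposite regime of \cite[Research Problem~2.33]{HSS}, where $n$ and $t$ are fixed and $m$ grows. Is Rao's exponent $\lfloor t/2\rfloor$ attainable there for every alphabet and every strength?
\end{enumerate}

\end{document}
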